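\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\E}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\an}{\mathrm{an}}

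\begin{document}

\title[Piecewise linear Legendre duality]{Integral affine structures on spheres:\\ piecewise linear Legendre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two tropical spheres of a dual pair of nef-partitions are Legendre dual for every pair of polarizations, central or not. The duality is a piecewise linear homeomorphism, and the discriminant is a polyhedron of codimension at least 2. To construct it we prove that any two convex polytopes of the same dimension are related by the gradient of a strictly convex piecewise quadratic function.
\end{abstract}

\maketitle

\section{Introduction}\noindent
From a nef-partition and two height functions we will build two Legendre dual integral affine structures on a piecewise linear (PL) sphere, or on a product of spheres. Let $M,N$ be dual lattices of rank $d$, and let
$$\D=\D^{(1)}+\dots+\D^{(r)}\subset M_\R,\qquad \E=\E^{(1)}+\dots+\E^{(r)}\subset N_\R$$
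be dual nef-partitions \cite{Bo,BB}. Put $n=d-r$. Denote by $A_i$ and $B_j$ the sets of nonzero lattice points of $\D^{(i)}$ and $\E^{(j)}$. We use only that these sets are non-empty, that $A=\bigcup A_i$ and $B=\bigcup B_j$ positively span $M_\R$ and $N_\R$, and that
\begin{equation}\label{eq:nef}
\la a,b\ra\le\delta_{ij}\qquad\text{for } a\in A_i,\ b\in B_j .
\end{equation}

The heights, or polarizations, are functions $\omega\colon A\to\R$ and $\nu\colon B\to\R$. They define polytopes
\begin{align*}
P&=\{x\in N_\R : \la a,x\ra\le\omega(a)\text{ for all }a\in A\},\\
Q&=\{y\in M_\R : \la y,b\ra\le\nu(b)\text{ for all }b\in B\}.
\end{align*}
Our only assumption is that $P$ and $Q$ have interior points. Equivalently, the origin, at height $0$, is a vertex of the two induced subdivisions. These are called {\em central} if in addition the origin lies in every maximal cell.

Let $\sigma(x)\subset A$ and $\tau(y)\subset B$ be the sets of {\em active} vectors, those whose inequality is an equality at $x\in P$ and at $y\in Q$. Put
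$$\partial_iP=\{x : \sigma(x)\cap A_i\ne\emptyset\},\qquad \partial_iQ=\{y : \tau(y)\cap B_i\ne\emptyset\}.$$
We study the polytopal complexes
$$\E_\omega=\partial_1P\cap\dots\cap\partial_rP,\qquad \D_\nu=\partial_1Q\cap\dots\cap\partial_rQ .$$

For central heights and an irreducible nef-partition, Haase and Zharkov \cite{HZ3} showed that $\E_\omega$ and $\D_\nu$ are $n$-spheres. They gave them affine structures, singular in codimension 2, whose monodromies have dual linear parts. The geometric half of the duality asks for an identification $\E_\omega\to\D_\nu$ which is locally the gradient of a convex function, and it is left open in \cite{HZ3}. We obtain both halves for all heights.
\begin{itemize}
\item In the irreducible case $\E_\omega$ is a PL $n$-sphere, unknotted in $\partial P$ (Theorem~\ref{thm:sphere}).
\item There is a PL homeomorphism $\E_\omega\to\D_\nu$ which, outside a polyhedron of dimension at most $n-2$, is the Legendre transform between two integral affine structures (Theorem~\ref{thm:legendre}). A smoothing gives dual integral K\"ahler affine structures (Corollary~\ref{cor:kahler}).
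\item Outside codimension 2 these affine structures are induced by affinoid torus fibrations of the two mirror complete intersections (Theorem~\ref{thm:syz}).
\end{itemize}

The closest earlier result is due to Gross \cite{Gr}. He proves a discrete Legendre duality for central heights after replacing $\nu$ by $m_0\nu+k$, with a suitable $m_0$ and $k\gg0$. For other $\nu$ he needs an extension of the polarization, and this is still a hypothesis in \cite{GY}. For hypersurfaces, potentials on the original model are proposed in \cite[\S2.2]{HZ2}. They cannot exist for all heights (Example~\ref{ex}), so some change in the model is necessary. We let the potential determine the discriminant, as Andreasson and Hultgren do in \cite{AH}.

We do not solve the Monge--Amp\`ere equation. Our potentials come from one convex function on $N_\R$, and by \cite{AH} there is in general no solution of this kind. Nor do we claim that all our singularities are of Gross--Siebert type.

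\section{The model}
\subsection{Gradient maps between polytopes}
In this subsection $P\subset N_\R$ and $Q\subset M_\R$ are arbitrary $d$-dimensional convex polytopes. A {\em spline} is a $C^1$ function whose differential is PL with finitely many pieces. It is {\em positive} if its Hessian is positive definite on every piece. The differential $T=dg$ of a positive spline on $P$ is strictly monotone:
\begin{equation}\label{eq:mono}
\la Tx-Tx',x-x'\ra>0\qquad\text{for } x\ne x'.
\end{equation}

\begin{theorem}\label{thm:gradient}
There is a positive spline $g$ on $P$ whose differential is a PL homeomorphism $T\colon P\to Q$.
\end{theorem}

Optimal transport provides a gradient homeomorphism $P\to Q$ \cite{Br,Ca}. That map is smooth in the interior, so it is PL only when it is affine. We proceed differently. We start with a gradient whose image lies inside $Q$, and push it out to $\partial Q$ along one face of $P$ at a time. Each push takes place in a thin layer of the following shape.

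\begin{lemma}\label{lemma:layer}
Let $\lambda\ge0$ be a compactly supported PL function on an affine space $H$. There is a compactly supported spline $\Phi(x,p)$ on $H\times[0,\infty)$ such that, with $\varphi=-\partial_p\Phi$,
\begin{enumerate}
\item $\varphi(x,0)=\lambda(x)$ and $0\le\varphi(x,p)\le\max(\lambda(x)-p,0)$;
\item $\partial_p^2\Phi\ge1$ on the pieces where $\varphi>0$, while $\Phi$ and $d\Phi$ vanish where $\varphi=0$;
\item $|d\Phi(x,p)|\le C\lambda(x)$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a vector $w$ transversal to the finitely many hyperplanes along which $\lambda$ bends, and so short that $|\lambda(x+pw)-\lambda(x)|\le p$ for all $x$ and $p\ge0$. Put
$$\varphi(x,p)=\max\big(\lambda(x+pw)-2p,\,0\big),\qquad \Phi(x,p)=\int_p^\infty\varphi(x,p')\,dp'.$$
The function $\lambda(x+pw)-2p$ has slope at most $-1$ in $p$. Hence $\varphi$ bends only along hyperplanes transversal to the $p$-direction, that is, along graphs $p=\ell_k(x)$ of finitely many affine functions.

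By dominated convergence $\partial_x\Phi=\int_p^\infty\partial_x\varphi\,dp'$ is continuous. It is affine on each region where the order of the numbers $p,\ell_1(x),\ell_2(x),\dots$ is fixed. So $\Phi$ is a spline. Properties (1) and (2) follow from the formula, since $\Phi\ge0$ has zero differential where it vanishes. In particular $d\Phi=0$ where $\lambda(x)=0$. Now (3) can be checked at the vertices of a triangulation on which $d\Phi$ and $\lambda$ are affine.
\end{proof}

Let $C_F\subset M_\R$ be the outer normal cone of a proper face $F$ of $P$. Call a point $y\in Q$ {\em $F$-maximal} if $(y+C_F)\cap Q=\{y\}$. Such a point lies in $\partial Q$. If $F'\subset F$, then $F'$-maximal points are $F$-maximal.

\begin{lemma}\label{lemma:top}
There is a continuous PL map $\rho\colon Q\to Q$ such that $\rho(y)$ is an $F$-maximal point of $y+C_F$.
\end{lemma}

\begin{proof}
The polytopes $(y+C_F)\cap Q$ are the fibers of the first projection of the polytope $\{(y,y')\in Q\times Q : y'-y\in C_F\}$. Their edges have finitely many directions. So a generic linear function which is positive on $C_F\setminus0$ has a unique maximum point $\rho(y)$ on each fiber, and this point is $F$-maximal. The graph of $\rho$ is a union of faces. Hence $\rho$ is continuous and PL.
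\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
For every subcomplex $Z\subseteq\partial P$ we construct a positive spline $g$ such that
\begin{itemize}
\item $dg(x)$ is $F$-maximal whenever $x$ lies in a face $F\subset Z$;
\item $dg(x)\in\Int Q$ for $x\notin Z$.
\end{itemize}
The case $Z=\partial P$ proves the theorem. Indeed, $dg$ is then injective, and $dg(\Int P)$ is open and closed in $\Int Q$.

For $Z=\emptyset$ take a linear function with slope in $\Int Q$ plus a small positive quadratic form. Now let $g$ be given for $Z$, and let $F\not\subset Z$ be a proper face with $\partial F\subset Z$. We will modify $g$ so that it serves for $Z\cup F$. Let $q$ be a concave PL function with $Q=\{q\ge0\}$ and $\Int Q=\{q>0\}$.

{\em The new differential along $F$.} Take a short vector $\theta\in\relint C_F$ and put
$$s(x)=\rho\big(dg(x)+q(dg(x))\,\theta\big),\qquad x\in F.$$
The map $s$ is PL and its values are $F$-maximal. We have $s=dg$ on $\partial F$, and $s-dg\in\relint C_F$ on $\relint F$. Triangulate $F$ so that $s$ and $dg$ are affine on the simplices. Let $x_j$ be the vertices in $\relint F$, and let $\lambda_j$ be their barycentric coordinate functions, extended by zero to $H=\aff F$. Then on $F$
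$$s=dg+\sum\lambda_j\theta_j,\qquad \theta_j=s(x_j)-dg(x_j)\in\relint C_F .$$

{\em The new spline.} Fix a Euclidean metric. For $x\in P$ let $\bar x$ be its projection to $H$, and put
$$\delta=|x-\bar x|,\qquad p_j=\la\theta_j,\bar x-x\ra,\qquad \lambda=\sum\lambda_j(\bar x).$$
Below, $c$ and $C$ denote positive constants which do not depend on the parameters $0<\eps\le\kappa\le1$, and $C_\kappa$ may depend on $\kappa$. We have $dp_j=-\theta_j$. Since $\theta_j\in\relint C_F$, we also have $c\delta\le p_j\le C\delta$ on $P$. Let $\Phi_j,\varphi_j$ be given by Lemma~\ref{lemma:layer} for $\lambda_j$, and set
$$\Psi_\eps(x)=\sum_j\Phi_j(\bar x,p_j/\eps),\qquad g'=g+\eps\,(\Psi_\eps+\Psi_\kappa-2\Psi_{2\kappa}).$$
Then
\begin{gather*}
dg'=dg+\sum_j\varphi_j(\bar x,p_j/\eps)\,\theta_j+\eps R,\\
R=\sum_j\partial_x\Phi_j(\bar x,p_j/\eps)+d(\Psi_\kappa-2\Psi_{2\kappa}).
\end{gather*}
The terms of $R$ cancel when $\delta=0$. Hence $dg'=s$ on $F$. The same cancellation, the Lipschitz continuity of $d\Phi_j$, and Lemma~\ref{lemma:layer}(3) give
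\begin{equation}\label{eq:R}
|R|\le C_\kappa\min(\lambda,\delta/\eps).
\end{equation}
Moreover $dg'=dg$ outside a wedge $\Omega=\{\delta<C\kappa\lambda\}$, and $\bar x\in\relint F$ for $x\in\Omega$.

{\em The differential stays in $Q$.} Let $x\in\Omega$ and let $0\le t_j\le\lambda_j(\bar x)$. The point $dg(\bar x)+\sum t_j\theta_j$ is a convex combination of points of $Q$ in which the interior point $dg(x_j)$ has weight $\lambda_j(\bar x)-t_j$. Therefore
\begin{equation}\label{eq:room}
q\Big(dg(\bar x)+\sum t_j\theta_j\Big)\ge c\sum\big(\lambda_j(\bar x)-t_j\big).
\end{equation}
On $\Omega$ we also have
\begin{equation}\label{eq:lip}
|dg(x)-dg(\bar x)|\le C\delta\le C\kappa\min(\lambda,\delta/\eps).
\end{equation}
Taking $t_j=0$ we see that $q(dg)>0$ on $\Omega$ for small $\kappa$. So $\Omega$ misses $Z$, and $dg'=dg$ on $Z$. Next take $t_j=\varphi_j(\bar x,p_j/\eps)$. By Lemma~\ref{lemma:layer}(1) we have $\lambda_j-t_j\ge\min(\lambda_j,p_j/\eps)$. Combining \eqref{eq:R}, \eqref{eq:room} and \eqref{eq:lip} we get
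$$q(dg'(x))\ge(c-C\kappa-C_\kappa\eps)\min(\lambda,\delta/\eps).$$
Choose $\kappa$ small, and then $\eps$ small. The right side is then positive on $\Omega\setminus F$.

{\em The new spline is positive.} Consider the Hessian of $\eps\Phi_j(\bar x,p_j/\eps)$ on a unit vector $e$. It vanishes on the pieces where $\varphi_j=0$. On the other pieces, by Lemma~\ref{lemma:layer}(2), it is at least
$$\eps^{-1}\la\theta_j,e\ra^2-C|\la\theta_j,e\ra|-C\eps ,$$
which is bounded below by a constant multiple of $-\eps$. The Hessian of $\eps(\Psi_\kappa-2\Psi_{2\kappa})$ is bounded by $C_\kappa\eps$. So $g'$ is positive for small $\eps$.
\end{proof}

\subsection{The complex $\Sigma$}
Return to the polytopes of the introduction, and fix $g$ and $T$ as in Theorem~\ref{thm:gradient}. The rest of this section does not use integrality. From \eqref{eq:nef} it needs only that $\la A_i,B_j\ra\le0$ for $i\neq j$. The next lemma is the polyhedral form of the obliqueness familiar from optimal transport (compare \cite{CT}).

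\begin{lemma}\label{lemma:oblique}
Let $y=Tx$. Every nonzero vector of $\cone\tau(y)$ is positive on some element of $\sigma(x)$. Every nonzero vector of $\cone\sigma(x)$ is positive on some element of $\tau(y)$.
\end{lemma}

\begin{proof}
Suppose $0\ne w\in\cone\tau(y)$ is non-positive on $\sigma(x)$. Then $x'=x+\eps w\in P$ for small $\eps>0$, and \eqref{eq:mono} gives $\la Tx',w\ra>\la y,w\ra$. But $y$ maximizes $w$ on $Q$. The second assertion is symmetric.
\end{proof}

\begin{corollary}\label{cor:colors}
We have $T(\partial_iP)=\partial_iQ$ for all $i$. In particular, $T$ restricts to a PL homeomorphism $\E_\omega\to\D_\nu$.
\end{corollary}

\begin{proof}
If $b\in\tau(Tx)\cap B_i$, then some $a\in\sigma(x)$ has $\la a,b\ra>0$. By \eqref{eq:nef} it lies in $A_i$. The converse is symmetric.
\end{proof}

\begin{definition}
The complex $\Sigma\subset\E_\omega\times\D_\nu$ is the graph of this homeomorphism, triangulated so that every simplex lies in a product of two cells.
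\end{definition}

We identify $\Sigma$ with $\E_\omega$ and with $\D_\nu$ by the two projections.

\subsection{Sphericity}
As in \cite{HZ3}, write $0$ as a combination of all elements of $A$ with positive coefficients, and let $v_i$ be the contribution of $A_i$. Define $w_j$ from $B$ in the same way. Thus $\sum v_i=0$ and $\sum w_j=0$. Draw an arrow $i\to j$ if $i\ne j$ and $\la v_i,w_j\ra<0$.

Suppose that no arrow leaves a proper non-empty set $I\subset\{1,\dots,r\}$ with complement $J$. Writing $v_I=\sum_{i\in I}v_i$ and so on, we get $\la v_J,w_I\ra=\la v_I,w_J\ra=0$. All terms of these pairings are non-positive, so $A_I\perp B_J$ and $A_J\perp B_I$. A vector in both $\Span A_I$ and $\Span A_J$ is then orthogonal to $B$, hence zero. So
$$M_\R=\Span A_I\oplus\Span A_J,\qquad N_\R=\Span B_I\oplus\Span B_J$$
are dual decompositions, and $P$, $Q$ and $\E_\omega$ split as products. Also $v_I=0$, which means that the nef-partition is reducible in the sense of \cite{BB}. In the irreducible case, therefore, an arrow leaves every such $I$.

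\begin{theorem}\label{thm:sphere}
Let the nef-partition be irreducible, and let $\Gamma$ be a simplex with $r$ facets $\Gamma_1,\dots,\Gamma_r$. There is a PL homeomorphism from $\partial P$ to the join $S^n*\partial\Gamma$ which takes $\partial_iP$ to $S^n*\Gamma_i$. In particular $\Sigma\cong\E_\omega$ is a PL $n$-sphere, unknotted in $\partial P$. For a reducible nef-partition $\Sigma$ is a product of PL spheres.
\end{theorem}

As usual $S^{-1}$ is empty. The shift by the vectors $v_i$ in the proof is taken from \cite{HZ3}.

\begin{proof}
By the splitting above we may assume that an arrow leaves every proper non-empty $I$. Put $A_i'=A_i+\eps v_i$ with $\eps>0$ small, and
$$h_i(x)=\max_{a\in A_i'}\la a,x\ra,\qquad P'=\{x : h_i(x)\le1\text{ for all }i\}.$$
The $A_i'$ together still positively span $M_\R$, and $\la A_i',B_j\ra\le0$ for $i\ne j$. Apply Theorem~\ref{thm:gradient} and Corollary~\ref{cor:colors} to $(P,Q)$ and to $(P',Q)$. This gives a PL homeomorphism $P\to P'$ taking $\partial_iP$ to $\partial_iP'$. So it is enough to treat $P'$.

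Let $W$ be the span of the $w_j$, and consider the positively homogeneous PL map
$$\Theta\colon N_\R\to N_\R/W\times\R^r/(1,\dots,1),\qquad x\mapsto\big(x;\,h_1(x),\dots,h_r(x)\big).$$
Suppose $x'=x+\sum c_kw_k$ where the $c_k$ are not all equal. Let $I$ be the set of indices with maximal $c_k$, and let $i\to j$ be an arrow leaving $I$. For every $a\in A_i'$,
$$\la a,x'-x\ra=\sum_k(c_k-c_i)\la a,w_k\ra>0,$$
because all terms are non-negative and the $j^{\rm th}$ is positive. Hence $h_i(x')>h_i(x)$. Exchanging $x$ and $x'$, we find another $h_k$ which decreases.

This shows that $\dim W=r-1$ and that $\Theta$ is injective. By invariance of domain and homogeneity, $\Theta$ is a homeomorphism. It takes the cone over $\partial_iP'$ to $N_\R/W\times\{t : t_i=\max_kt_k\}$. The second factors here are the cones over the facets of a simplex, and $\dim N_\R/W=n+1$. Passing to links of the origin proves the theorem.
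\end{proof}

\section{K\"ahler affine structure on $\Sigma$}
\subsection{Legendre charts and the discriminant}
From now on we assume that $\Sigma$ is non-empty. By Theorem~\ref{thm:sphere} the maximal cells of $\E_\omega$ and $\D_\nu$ have dimension $n$. Each {\em wall}, that is, each cell of dimension $n-1$, lies in exactly two of them. For a cell $F$ let $\Lambda_F$ be its lattice of integral tangent vectors.

\begin{lemma}\label{lemma:unimodular}
Let $(x,y)\in\Sigma$ with $x$ and $y$ interior to maximal cells $F$ and $E$. For any choice of $b_i\in\tau(y)\cap B_i$ we have
$$N=\Lambda_F\oplus\Z b_1\oplus\dots\oplus\Z b_r .$$
Consequently the pairing $\Lambda_E\times\Lambda_F\to\Z$ is unimodular.
\end{lemma}

\begin{proof}
Let $I$ be a non-empty set of indices. By Lemma~\ref{lemma:oblique} some $a\in\sigma(x)$ is positive on $\sum_{j\in I}b_j$. By \eqref{eq:nef} and integrality there is an $i\in I$ with $\la a,b_i\ra=1$ and $\la a,b_j\ra=0$ for $j\in I\setminus i$.

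Start with $I=\{1,\dots,r\}$, remove $i$, and repeat. We obtain $r$ elements of $\sigma(x)$ whose pairing matrix with the $b_j$ is unitriangular. Since $F$ has codimension $r$, their common kernel in $N$ is $\Lambda_F$. This gives the splitting. Since $E$ has codimension $r$, the annihilator of the $b_j$ in $M$ is $\Lambda_E$.
\end{proof}

\begin{definition}
A {\em Legendre chart} on an open set $U\subset\Sigma$ is a pair of open embeddings $\xi,\eta\colon U\to\R^n$ with the following property. Locally on every open $n$-simplex, lying in $F\times E$ say, we have $d\xi=L\,dx$ and $d\eta=L'dy$. Here $L\colon\Lambda_F\to\Z^n$ and $L'\colon\Lambda_E\to\Z^n$ are isomorphisms which carry $\la\ ,\ \ra$ to the standard pairing.

The {\em discriminant} $D\subset\Sigma$ is the set of points which lie in no Legendre chart.
\end{definition}

\begin{theorem}\label{thm:legendre}
The discriminant is a subcomplex of dimension at most $n-2$. The maps $\xi$ and the maps $\eta$ define two integral affine structures on $\Sigma\setminus D$, which extend those of the open maximal cells of $\E_\omega$ and of $\D_\nu$. In every Legendre chart, $\eta$ is locally the gradient of a positive spline in $\xi$.

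Thus the two structures are Legendre dual. In particular, the linear parts of their monodromy representations are dual.
\end{theorem}

The proof needs a construction at the points where a wall of $\E_\omega$ is mapped to a wall of $\D_\nu$. Such coincidences were observed in \cite{AH}, where it is suggested that the resulting singularities of codimension 1 are removable. The next lemma removes them in our setting.

\subsection{Extension across the walls}
Let $(x_0,y_0)$ be interior to an $(n-1)$-simplex of $\Sigma$ which lies in a product of walls $F_0\times E_0$. Let the two adjacent $n$-simplices lie in $F_+\times E_+$ and $F_-\times E_-$. Put $\sigma=\sigma(x_0)$ and $\tau=\tau(y_0)$. By \eqref{eq:mono} the pairing between the tangent spaces $\tau^\perp$ and $\sigma^\perp$ of the two walls is non-degenerate. So
$$N_\R=\sigma^\perp\oplus\Span\tau,\qquad M_\R=\tau^\perp\oplus\Span\sigma .$$
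Let $N'\subset\Span\tau$ and $M'\subset\Span\sigma$ be the projections of $N$ and $M$. Note that $\sigma$ takes integer values on $N'$. Let $u_\pm\in N'$ and $v_\pm\in M'$ be the primitive vectors pointing into $F_\pm$ and $E_\pm$.

\begin{lemma}\label{lemma:wall}
The numbers $\la v_+,u_+\ra$ and $\la v_-,u_-\ra$ have a common value $\mu>0$. We have $u_++u_-\in N$ and $v_++v_-\in M$. After possibly exchanging $+$ and $-$, we have $\la v_+,u_-\ra=k_+\mu$ with $k_+\in\{0,-1\}$. If $k_+=0$, then $v_\pm\in M$.
\end{lemma}

\begin{proof}
For small $s>0$ we have $T(x_0+su_\pm)\in y_0+t_\pm v_\pm+\tau^\perp$ with $t_\pm>0$. So \eqref{eq:mono} gives $\la v_\pm,u_\pm\ra>0$. The determinant of the pairing $\Lambda_{E_\pm}\times\Lambda_{F_\pm}$ is, up to sign, $\la v_\pm,u_\pm\ra$ times that of $\Lambda_{E_0}\times\Lambda_{F_0}$. It equals $\pm1$ by Lemma~\ref{lemma:unimodular}. This proves the first assertion.

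Choose a set $\beta_\pm\subset\tau$ of vectors active on $E_\pm$, one from each $B_i$. Lemma~\ref{lemma:unimodular} gives $N'=\Z u_\pm\oplus\Z\beta_\pm$. So there are integers $k_\pm$ with
$$u_-\equiv k_+u_+ \pmod{\Z\beta_+},\qquad u_+\equiv k_-u_-\pmod{\Z\beta_-}.$$
Since $v_\pm$ vanishes on $\beta_\pm$, we have $\la v_\pm,u_\mp\ra=k_\pm\mu$. Apply \eqref{eq:mono} to the two points $x_0+su_\pm$:
$$0<\la t_+v_+-t_-v_-,\,u_+-u_-\ra=\mu\big(t_+(1-k_+)+t_-(1-k_-)\big).$$
Hence we may assume $k_+\le0$.

If $k_+=0$, the two congruences show that $u_-$, and then $u_+$, lie in $N$. So $N=\Lambda_{F_0}\oplus N'$, and dually $M'\subset M$.

Suppose $k_+<0$, and write $\beta_+=\{b_1,\dots,b_r\}$ with $b_i\in B_i$. The cone $C=\{z\in\Span\tau : \la\sigma,z\ra\le0\}$ contains
$$z_0=u_-+(-1-k_+)u_+\equiv-u_+\pmod{\Z\beta_+}.$$
By Lemma~\ref{lemma:oblique}, $C$ meets $\cone\beta_+$ only in $0$. So only finitely many of the points $z_0+\sum c_ib_i$ with $c_i\in\Z_{\ge0}$ lie in $C$. Let $z$ be one of them with $\sum c_i$ maximal.

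For each $i$ some $a\in\sigma$ has $\la a,z+b_i\ra\ge1$. By \eqref{eq:nef} this forces $a\in A_i$ and $\la a,z\ra=0$. Thus $z$ points from $x_0$ into $\E_\omega$, and so $z=lu_+$ or $z=lu_-$ with an integer $l\ge0$. Since $z\equiv-u_+$, only the second case can occur, and $lk_+=-1$. Hence $k_+=-1$ and $u_++u_-\in\Z\beta_+\subset N$.

The assertion $v_++v_-\in M$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:legendre}]
We first construct a chart at each point $(x_0,y_0)$ outside the $(n-2)$-skeleton of $\Sigma$. There are three cases.
\begin{itemize}
\item[(U)] The point $x_0$ is interior to a maximal cell $F$. Take $\xi=x-x_0$ in $\Lambda_F\otimes\R$, and let $\eta$ be the restriction of $y-y_0$ to $\Lambda_F$. The map $\eta$ is injective by \eqref{eq:mono}, hence open. The condition on lattices is Lemma~\ref{lemma:unimodular}.
\item[(V)] The point $y_0$ is interior to a maximal cell. This case is symmetric, with $\xi=x-x_0$ modulo $\Span\tau(y_0)$.
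\item[(W)] Both points lie in walls. Let $\xi$ send $x_0+\bar x+su_\pm$ to $\bar x\pm su_+$, for $\bar x\in\sigma^\perp$ and $s\ge0$. Since $u_++u_-\in N$, it takes $\Lambda_{F_-}$ onto $\Lambda_{F_+}$. Define $\eta$ in the same way with $v_\pm$. The pairing is preserved because $\la v_+,u_+\ra=\la v_-,u_-\ra$.
\end{itemize}
Cases (U) and (V) apply at all points of the open maximal cells. A small Legendre chart at an interior point of a simplex is affine on each adjacent simplex, and so it extends along the whole open simplex. Hence the closed set $D$ is a subcomplex, of dimension at most $n-2$.

Next, normalize a chart so that $\xi=\eta=0$ at $(x_0,y_0)$. On every $n$-simplex through this point
\begin{equation}\label{eq:potential}
\sum\eta_k\,d\xi_k=\la y-y_0,dx\ra=d\big(g(x)-\la y_0,x\ra\big).
\end{equation}
As $\eta$ is continuous and PL, the function $g(x)-\la y_0,x\ra$ is a spline in $\xi$ with gradient $\eta$. It is positive by \eqref{eq:mono}.

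It remains to compare two charts $(\xi,\eta)$ and $(\xi',\eta')$. On the two sides of an $(n-1)$-simplex we have $d\xi'=G_\pm d\xi$ and $d\eta'=(G_\pm^t)^{-1}d\eta$ with $G_\pm\in\GL_n(\Z)$. Let $H,H'\subset\R^n$ be the images under $d\xi,d\eta$ of the tangent space of this simplex. By continuity $G=G_-^{-1}G_+$ fixes $H$ pointwise, and $G^t$ fixes $H'$ pointwise. So $G$ preserves the line $H'^\perp$, which is transversal to $H$ by \eqref{eq:mono}. It acts on this line by $\det G$, which is $+1$ because both charts are embeddings. Hence $G_+=G_-$. The changes of coordinates are therefore locally integral affine, with mutually dual linear parts.
\end{proof}

\subsection{The metric}
An integral K\"ahler affine structure is an integral affine structure with a Riemannian metric which is locally the Hessian of a smooth function \cite{KS,HZ2}. We get one by the standard smoothing of convex functions (compare \cite{GW}).

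\begin{corollary}\label{cor:kahler}
There is a homeomorphism $T'\colon\E_\omega\to\D_\nu$, equal to $T$ on $D$, which outside $D$ is locally the gradient of a $C^\infty$ function with positive definite Hessian. So the two affine structures of Theorem~\ref{thm:legendre} underlie dual integral K\"ahler affine structures.
\end{corollary}

\begin{proof}
Give $\Sigma\setminus D$ the smooth structure of the charts $\xi$. Take a locally finite cover by charts with potentials $K_\alpha$, and a partition of unity $\chi_\alpha$ with compact supports in these charts. The $K_\alpha$ differ by locally affine functions. Let $K_\alpha'$ be a mollification of $K_\alpha$, and put $h_\alpha=K'_\alpha-K_\alpha$ and $h=\sum\chi_\alpha h_\alpha$.

For a local potential $K$, the function $K+h=\sum\chi_\alpha(K+h_\alpha)$ is smooth. Its Hessian is $\sum\chi_\alpha\operatorname{Hess}K_\alpha'$, up to terms controlled by the $C^1$ norms of the $h_\alpha$. Mollification keeps the positive lower bound on the Hessian of $K_\alpha$, and $h_\alpha\to0$ in $C^1$. So we can make the Hessian of $K+h$ positive definite, with $|dh|$ below any given positive continuous function.

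Define $T_s=T+s\,dh$ for $0\le s\le1$, adding in the charts $\eta$. For $dh$ small enough this is well defined, and it moves each point $T(x)$ by less than half of its distance to $T(D)$. Then the $T_s$ are proper maps between the complements of the discriminant, and they extend continuously by $T$ on $D$. The map $T'=T_1$ is a proper local diffeomorphism outside $D$, hence a covering. Being homotopic to a homeomorphism, it is bijective.
\end{proof}

\begin{remark}
The charts (U) and (V), with their transition maps, are those of \cite[\S3.1]{HZ3}. The difference lies in the nerve of the covering. In \cite{HZ3} two charts meet exactly when their cells are adjoint, that is, when \eqref{eq:nef} is an equality on their active vectors. Here $T$ decides which charts meet. The next example shows that the old nerve cannot always be kept.
\end{remark}

\begin{example}\label{ex}
Let $r=1$ and $N=\{x\in\Z^4 : \sum x_i=0\}$. Let $B$ consist of the roots $e_i-e_j$. Then $A$ consists of the functionals $a_I=\sum_{i\in I}x_i$ for proper non-empty $I$. Put $e=e_1-e_2$ and $f=a_{14}$, so that $\la f,e\ra=1$, and let
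$$\omega(a)=|\la a,e\ra|+\eps,\qquad \nu(b)=|\la f,b\ra|+\eps .$$
Since $e$ and $f$ vary by at most $1$ along the edges of $\D$ and $\E$, these heights are central. Small generic perturbations of them, which give triangulations, work equally well below. As $\eps\to0$ we have $P\to[-e,e]$ and $Q\to[-f,f]$. A facet $P_a$ with $\la a,e\ra=\pm1$ shrinks to $\pm e$, and a facet $Q_b$ with $\la f,b\ra=\pm1$ shrinks to $\pm f$.

Suppose that some homeomorphism $x\mapsto y$ from $\partial P$ to $\partial Q$ is locally potential in the charts (U) and (V), and that $P_a$ meets $Q_b$ whenever $\la a,b\ra=1$. The form $\la y,dx\ra$ has a primitive on each facet of $P$. Since $H^1(\partial P,\R)=0$, these glue to a continuous function $u$. The function $u^*=\la y,x\ra-u$ has differential $\la dy,x\ra$ on the facets of $Q$. So $u$ and $u^*$ are constant up to $o(1)$ on the shrinking facets of $P$ and $Q$ respectively. If shrinking facets $P_a$ and $P_{a'}$ both meet a shrinking facet $Q_b$, it follows that
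$$u|_{P_{a'}}-u|_{P_a}=\la f,b\ra\,\la a'-a,e\ra+o(1).$$
Now follow the cycle
$$a_{13},\ \ e_3-e_4,\ \ a_{23},\ \ e_2-e_1,\ \ a_{24},\ \ e_4-e_3,\ \ a_{14},\ \ e_1-e_2,\ \ a_{13}.$$
The four increments of $u$ tend to $2,0,2,0$, but their sum is zero. So for small $\eps$ no such homeomorphism exists.
\end{example}

\subsection{The mirror families}
We finish by showing that the two affine structures are those of the mirror complete intersections. Let $\mathbb K$ be the field of series $\sum c_kt^{\lambda_k}$ with $c_k\in\C$ and real $\lambda_k\to\infty$, normed by $|t|=e^{-1}$. For $\tau=\tau(y)$ put $S_\tau=\{m\in M : \la m,\tau\ra\le0\}$. The schemes $\Spec\mathbb K[S_\tau]$ glue to the toric variety $Y$ of $Q$. Fix real numbers $c_a>0$, and let $X\subset Y$ be the closure of the subscheme of the torus given by
\begin{equation}\label{eq:X}
1=\sum_{a\in A_i}c_a\,t^{\omega(a)}z^a,\qquad i=1,\dots,r.
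\end{equation}
The mirror $X^\vee$ is defined by exchanging $(A,\omega)$ with $(B,\nu)$.

We use analytic spaces in the sense of \cite{Be}, and write $\Log=\log|\cdot|$ on tori. An {\em affinoid torus fibration} \cite{KS} is a continuous map which is isomorphic, locally on the base, to $\Log\colon(\mathbb G_m^n)^\an\to\R^n$. These local isomorphisms give the base an integral affine structure.

\begin{theorem}\label{thm:syz}
There are continuous surjections $X^\an\to\Sigma\leftarrow(X^\vee)^\an$ which are affinoid torus fibrations outside the $(n-2)$-skeleton of $\Sigma$. They induce the affine structures of the charts $\xi$ and $\eta$ respectively.
\end{theorem}

Fibrations of this kind are constructed from minimal models in \cite{NXY}, and for Gross's degenerations with a unimodular fan in \cite{Ya}. As in \cite{Ya}, and as in the foliation of \cite[\S3.3]{HZ2}, we contract along the cones of the fan of $Y$.

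\begin{proof}
By symmetry it is enough to treat $X$.

{\em The map.} For $x\in P$ and $\tau=\tau(Tx)$, let $Z_x\subset(\Spec\mathbb K[S_\tau])^\an$ be the affinoid domain
$$|z^m|\le e^{\la m,x\ra},\qquad m\in S_\tau .$$
It meets the torus in $\Log^{-1}(x+\cone\tau)$. The Legendre transform $g^*$ of $g$ is a positive spline on $Q$ with differential $T^{-1}$. Consider a point of the orbit of a face $G\subseteq Q$, and represent its image under $\Log$ by $\zeta\in N_\R$. The point lies in $Z_x$ if and only if $Tx\in G$ and $\zeta-x$ is an outer normal to $G$ at $Tx$. This says that $Tx$ maximizes the strictly concave function $\la\,\cdot\,,\zeta\ra-g^*$ on $G$. Hence the $Z_x$ are the fibers of a map $Y^\an\to P$.

The graph of this map is a finite union of compact sets, one for each face $G$: they are given by $Tx\in G$ and the inequalities above with $\tau$ the active set of $G$. So the map is continuous. Let $\pi$ be its restriction to $X^\an$.

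{\em Reduction of a fiber.} Fix $x\in P$ and put $\sigma=\sigma(x)$, $\tau=\tau(Tx)$. Rescale $z$ by powers of $t$ so that $x=0$. Then $Z_x$ has reduction $\Spec\C[S_\tau]$. If $m\in S_\tau$ is negative on $\tau\cap B_i$, then $m+A_i\subset S_\tau$ by \eqref{eq:nef}. So $z^m$ times the $i^{\rm th}$ equation \eqref{eq:X} reduces to
\begin{equation}\label{eq:rewrite}
z^m=\sum_{a\in\sigma\cap A_i}c_az^{m+a}.
\end{equation}
Let $\mathcal R$ be the quotient of $\C[S_\tau]$ by these relations. Every identity in $\mathcal R$ holds in the affinoid algebra of $\pi^{-1}(x)$ up to an error of residue norm less than $1$.

Call $m\in S_\tau$ {\em reduced} if no relation \eqref{eq:rewrite} applies to it. This means that $m$ points from $Tx$ into $\D_\nu$. By Lemma~\ref{lemma:oblique} the pointed cone $\cone\sigma$ meets $\cone S_\tau$ only in $0$. So repeated use of \eqref{eq:rewrite} terminates. It writes each $z^m$ as a non-negative combination of reduced monomials with exponents in $m+\cone\sigma$. If $x\notin\E_\omega$ there are no reduced monomials. Then $\mathcal R=0$ and the fiber is empty. Thus $\pi$ maps to $\E_\omega$.

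{\em Surjectivity.} Let $x$ be interior to a maximal cell $F$. We claim that the system $1=\sum_{a\in\sigma\cap A_i}c_az^a$ has a solution in $(\C^*)^d$ with Jacobian of rank $r$. The claim depends only on $F$. To prove it we may therefore take $\nu$ generic and move $x$ inside $F$, so that $\tau=\{b_1,\dots,b_r\}$ with $b_i\in B_i$.

By Lemma~\ref{lemma:oblique} every $a\in\sigma\cap A_i$ has $\la a,b_i\ra=1$. Say that $i$ depends on $j$ if some such $a$ is negative on $b_j$. There is no cycle of dependences, since the sum of the vectors $a$ along a cycle would be non-positive on $\tau$. So on the subtorus with cocharacters $b_1,\dots,b_r$ the system is triangular. It has a simple solution in positive numbers, as claimed.

By Hensel's lemma $X$ has a point in the torus with $\Log z=x$. We call such points {\em lifts} of $x$. Since $X^\an$ is compact, $\pi$ maps onto $\E_\omega$.

{\em Coordinates.} Let $x$ lie outside the $(n-2)$-skeleton of $\Sigma$. We will find $w_1,\dots,w_n\in\C[S_\tau]$ which are units in $\mathcal R$ and, with their inverses, generate it. They will also satisfy $\Log w=\xi\circ\pi$ at all lifts of points near $x$.

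In case (V) the reduced exponents form the lattice $\tau^\perp\cap M$. Take the monomials of a basis.

In case (U) the chart $\eta$ shows that each class of $M/(M\cap\Span\sigma)$ contains exactly one reduced exponent. So in $\mathcal R$ a product of reduced monomials is a multiple of a single reduced monomial. The multiple is nonzero, because $\mathcal R$ has a point in the torus. Take the reduced monomials which represent a basis of this quotient lattice.

In case (W) we use the notation of Lemma~\ref{lemma:wall}. Choose $m_\pm\in M\cap(v_\pm+\tau^\perp)$ with $m_++m_-=v_++v_-$, taking $m_\pm=v_\pm$ if $k_+=0$. The monomials $z_\pm=z^{m_\pm}$ generate $\mathcal R$ over $\C[\tau^\perp\cap M]$. Now reduce $z_+z_-$. The resulting exponents lie in $v_++v_-+\cone\sigma$, so they have the form $lv_\pm$ with integers $l\ge0$. Pairing with $u_-$ shows that $lv_-$ can occur only for $l\le1+k_+$. Hence in $\mathcal R$
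$$(z_+-c)\,z_-=p(z_+),$$
where $c\ge0$ and $p$ is a polynomial over $\C[\tau^\perp\cap M]$. If $k_+=-1$, then $c=0$ and $p(0)$ is a real number. If $k_+=0$, then $p$ has non-negative real coefficients. Put
$$w=z_+-c,\qquad w'=z_--\frac{p(z_+)-p(c)}{z_+-c}.$$
Then $ww'=p(c)$ in $\mathcal R$. So over a neighborhood of $x$ the function $|ww'-p(c)|$ is bounded by a constant less than $1$.

At lifts of $su_+$ we have $|z_+|>1$, so $|w|=|z_+|$. At lifts of $su_-$ we have $|z_+|\le1<|z_-|$, so $|w'|=|z_-|$. If $p(c)$ were zero, then $c=0$ or $p=0$, so that $w=z_+$ or $w'=z_-$. Along one of the two rays we would get $|ww'|=|z_+z_-|\to1$ as $s\to0$, a contradiction. So $p(c)\ne0$, and we take $w$ together with the monomials of a basis of $\tau^\perp\cap M$.

It remains to check that $\log|w|=\la m_+,\xi\ra$ at lifts. For $k_+=-1$ this holds because $w=z_+$ and $\la m_+,u_++u_-\ra=0$. For $k_+=0$ it holds because $|w|=|z_+|$ over $F_+$ and $|w|=|w'|^{-1}=|z_-|^{-1}$ over $F_-$.

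{\em Local triviality.} By successive approximation, the $w_k$ define a surjection from $\mathbb K\la w_1^{\pm1},\dots,w_n^{\pm1}\ra$ to the affinoid algebra of $\pi^{-1}(x)$. This fiber is a non-empty affinoid domain in $X^\an$, so it has dimension at least $n$. The surjection is therefore an isomorphism. Thus all fibers outside the $(n-2)$-skeleton are affinoid tori.

A unit on an affinoid torus is a constant times a monomial times $1+h$ with $|h|<1$. In particular it has constant norm. So $\Log w$ descends to a continuous map on a neighborhood $U$ of $x$. This map equals $\xi$ on the open maximal cells, hence on all of $U$. On a nearby fiber, write the $w_k$ as units in the coordinates constructed for that fiber. The matrix of exponents is the linear part of a change of charts, so it lies in $\GL_n(\Z)$. Therefore
$$w\colon\pi^{-1}(U)\to\Log^{-1}(\xi(U))$$
restricts to an isomorphism on every fiber of $\pi$. This morphism is bijective, boundaryless and topologically proper, so it is finite \cite[\S3.3]{Be}. A finite morphism which is an isomorphism over an affinoid domain through each point is an isomorphism.
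\end{proof}

\end{document}
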